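\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{geometry}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\title[Finite planar emulators for $K_{4,4}-e$ and $K_7-P_4$]{Finite planar
emulators for $K_{4,4}-e$ and $K_7-P_4$ \\[5pt] and the forbidden minors of
the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rieck and Yamashita found finite planar emulators for two of the 32 connected
forbidden minors of the projective plane. After the work of Chimani, Derka,
Hlin\v{e}n\'y and Klus\'a\v{c}ek, the only one of the 32 left undecided was
$K_{4,4}-e$. We construct a finite planar emulator for it. Hence exactly
twelve of these graphs have finite planar emulators, and $K_{4,4}$ is a
minor-minimal graph without one.

We also construct a finite planar emulator for $K_7-P_4$. It follows that every
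graph with at most seven vertices and at most eighteen edges has a finite
planar emulator.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. Let $f:\widetilde G\to G$ be a
surjective graph homomorphism. We call $\widetilde G$ an {\it emulator} of $G$
if $f$ sends the neighbors of each vertex $z$ onto the neighbors of $f(z)$, and
a {\it cover} of $G$ if it always does so bijectively. We refer to $f(z)$ as
the {\it label} of $z$. We write $P_n$ for the path with $n$ vertices, and
$K_7-F$ for the result of removing the edges of a copy of $F$ from $K_7$.

A graph drawn in $\mathbb{R}P^2$ lifts to the sphere, so it has a finite planar
cover. Negami \cite{negami} and Fellows \cite{fellows} proposed the following
two statements.

\begin{conj}[Negami]
\label{conj:negami}
Every connected graph with a finite planar cover embeds in $\mathbb{R}P^2$.
\end{conj}

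\begin{conj}[Fellows]
\label{conj:fellows}
Every connected graph with a finite planar emulator has a finite planar cover.
\end{conj}

Having a finite planar cover and having a finite planar emulator are both
preserved under taking minors; see \cite{survey} and \cite[Section~3]{cdhk}.
Attention has therefore centered on the 35 forbidden minors for
$\mathbb{R}P^2$, of which 32 are connected \cite{103,archdeacon-projective}.
For covers, all of the 32 are excluded once $K_{1,2,2,2}$ is excluded
\cite{survey}, and this last case is still open (see \cite{klavik} for recent
work).

Emulators behave differently. Rieck and Yamashita \cite{ry} disproved
Conjecture~\ref{conj:fellows} by giving a finite planar emulator for
$K_{4,5}-4K_2$, and they gave one for $K_{1,2,2,2}$ as well. To describe what
has been learned since, say that $G$ {\it contains two disjoint k-graphs} if it
has vertex-disjoint subgraphs $J_1,J_2$ such that, for $i=1,2$, the graph $J_i$
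is a subdivision of $K_4$ or $K_{2,3}$, the graph $G-V(J_i)$ is connected and
adjacent to $J_i$, and contracting $G-V(J_i)$ to a vertex leaves a nonplanar
graph. The next theorem is proved in the paper of Chimani, Derka,
Hlin\v{e}n\'y and Klus\'a\v{c}ek \cite{cdhk}, whose names for the graphs we
use. Part (1) goes back to Fellows \cite{fellows} and Huneke \cite{huneke}.

\begin{thm}[\cite{cdhk}]
\label{thm:known}
\
\begin{enumerate}
\item Neither $K_{3,5}$ nor any graph containing two disjoint k-graphs has a
finite planar emulator. This accounts for twenty of the $32$ connected forbidden
minors for $\mathbb{R}P^2$.
\item Eleven others have finite planar emulators, namely $K_{4,5}-4K_2$,
$K_{1,2,2,2}$, $\mathcal B_7$, $\mathcal C_3$, $\mathcal C_4$, $\mathcal D_2$,
$\mathcal E_2$, $K_7-C_4$, $\mathcal D_3$, $\mathcal E_5$ and $\mathcal F_1$.
\end{enumerate}
\end{thm}

The remaining graph is $K_{4,4}-e$, and it is asked in \cite{cdhk} whether it
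has a finite planar emulator. The same paper asks which subgraphs of $K_7$ are
minimal without one. Our main result answers the first question and narrows the
second to four candidates.

\begin{thm}
\label{thm}
There are a planar emulator of $K_{4,4}-e$ with $182$ vertices and a planar
emulator of $K_7-P_4$ with $78$ vertices.
\end{thm}

Hlin\v{e}n\'y \cite{hlineny} showed that $K_{4,4}-e$ has no finite planar cover.
Archdeacon \cite{archdeacon2} showed the same for $K_7-C_4$, which is a proper
subgraph of $K_7-P_4$. So both graphs in Theorem~\ref{thm} violate
Conjecture~\ref{conj:fellows}. Combining Theorems~\ref{thm:known}
and~\ref{thm} completes the classification begun in \cite{ry}.

\begin{cor}
\label{cor:32}
A connected forbidden minor for $\mathbb{R}P^2$ has a finite planar emulator if
and only if it is not $K_{3,5}$ and does not contain two disjoint k-graphs.
Exactly twelve of the $32$ graphs have one.
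\end{cor}

The second emulator extends the result of \cite{ry} on $K_{1,2,2,2}$ to all
graphs of the same order and size.

\begin{cor}
\label{cor:7}
Every graph with at most $7$ vertices and at most $18$ edges has a finite planar
emulator.
\end{cor}

\begin{proof}
Such a graph is a subgraph of $K_7-F$ for some $F$ with three edges, so we may
take $F$ to be one of $P_4$, $3K_2$, $K_{1,3}$, $P_3\cup K_2$ and $K_3$. The
first case is Theorem~\ref{thm}. The second is $K_{1,2,2,2}$, treated in
\cite{ry}.

In the other three cases $K_7-F$ embeds in $\mathbb{R}P^2$. Start with the
triangulation of $\mathbb{R}P^2$ by $K_6$. Adding a vertex inside a face gives
$K_7-K_{1,3}$. Splitting a vertex with link $u_1\cdots u_5$ into two adjacent
vertices, one joined to $u_1,u_2,u_3$ and the other to $u_3,u_4,u_5,u_1$, gives
$K_7-(P_3\cup K_2)$. Finally, the antipodal quotient of the cube is an embedding
of $K_4$ with three quadrilateral faces, and adding a vertex inside each of them
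gives $K_7-K_3$.
\end{proof}

Rieck and Yamashita asked for the forbidden minors of the class of graphs with
finite planar emulators. The twenty graphs in Theorem~\ref{thm:known}(1) are
among them. It is noted in \cite{cdhk} that $K_{4,4}$ has no finite planar
emulator, but its minimality was left open. To our knowledge the following is
the first explicit forbidden minor for this class that is not a forbidden minor
for $\mathbb{R}P^2$.

\begin{cor}
\label{cor:44}
The graph $K_{4,4}$ has no finite planar emulator, but each of its proper minors
has one.
\end{cor}

\begin{proof}
An emulator of $K_{4,4}$ is bipartite with minimum degree at least $4$, so by
Euler's formula it is not planar. A proper minor of $K_{4,4}$ is a minor of
$K_{4,4}-e$ or of $K_{4,4}/e$. The latter has $7$ vertices and $15$ edges. Now
apply Theorem~\ref{thm} and Corollary~\ref{cor:7}.
\end{proof}

We do not obtain a characterization of all graphs with finite planar emulators,
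and our results do not bear on Conjecture~\ref{conj:negami}. Nor do we know
whether the number $18$ in Corollary~\ref{cor:7} is best possible. Since $K_7$ is
$6$-regular it has no finite planar emulator, so three graphs on seven vertices
remain undecided.

\begin{que}
Does any of $K_7-P_3$, $K_7-2K_2$ and $K_7-e$ have a finite planar emulator?
\end{que}

The two halves of Theorem~\ref{thm} are proved in Sections~\ref{sec:44}
and~\ref{sec:7}. In both we build a labeled graph on a polyhedron and then insert
new vertices into some of its faces, a method we take from \cite{ry} and
\cite{cdhk}. Both constructions can be verified by hand.

\section{A Finite Planar Emulator for $K_{4,4}-e$.}
\label{sec:44}

Let the two sides of $K_{4,4}-e$ be $\{a_0,a_1,a_2,x\}$ and $\{b_0,b_1,b_2,y\}$,
with $xy$ the missing edge. Thus the $a_i$ and $b_j$ span a $K_{3,3}$, the vertex
$x$ is adjacent to the three $b_j$, and $y$ is adjacent to the three $a_i$. We
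first construct a planar cover $\Gamma$ of this $K_{3,3}$ and then add vertices
labeled $x$ and $y$.

\medskip

\noindent{\it Two edge colorings.}
Let $T$ be the hexagonal bipyramid. This is the triangulation of the sphere formed
by a cycle $c_0c_1\cdots c_5$ (indices modulo $6$) and two poles $N,S$, each
joined to every $c_i$. It has $8$ vertices, $18$ edges and $12$ faces. Color the
poles $0$, and color $c_i$ with $1$ or $2$ according to the parity of $i$. This
is a proper vertex coloring. For an edge $uv$, let $\alpha(uv)\in\mathbb Z_3$ be
the color that appears on neither $u$ nor $v$. Define a second edge coloring with
values in $\mathbb Z_3$ by
\[
\beta(Nc_i)=\beta(Sc_i)=i,\qquad \beta(c_ic_{i+1})=i+2 \pmod 3 .
\]
We use three properties of these colorings.
\begin{enumerate}
\item[(i)] Each of $\alpha$ and $\beta$ takes all three values on the sides of
every face.
\item[(ii)] The coloring $\beta$ takes all three values on the edges at every
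vertex.
\item[(iii)] If $uvw$ and $uvw'$ are the two faces containing the edge $uv$, then
$\alpha(uv)$, $\alpha(vw)$ and $\alpha(uw')$ are distinct.
\end{enumerate}
For $\alpha$, property (i) holds because the vertex coloring is proper. For
$\beta$, the sides of a face containing $c_ic_{i+1}$ have colors $i,i+1,i+2$.
Property (ii) is clear at the poles, and the edges $Nc_i$, $c_{i-1}c_i$,
$c_ic_{i+1}$ have colors $i,i+1,i+2$. In (iii) the vertices $w$ and $w'$ have the
same color, so $\alpha(uw')=\alpha(uw)$ and the claim follows from (i).

\medskip

\noindent{\it The graph $\Gamma$.}
A {\it flag} is an ordering $uvw$ of the three vertices of a face of $T$. There
are $72$ flags. Given a flag $uvw$, we always write $w'$ for the third vertex of
the other face containing $uv$. Call $uvw$ {\it positive} if $u,v,w$ run
counterclockwise around their face, and {\it negative} otherwise. Each of the
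flags $vuw$, $uwv$ and $uvw'$ has the sign opposite to that of $uvw$.

The graph $\Gamma$ has two vertices $p(uvw)$ and $q(uvw)$ for every flag. It is
cubic, with the following adjacencies:
\begin{equation}
\label{eq:adj}
\begin{aligned}
p(uvw)&\ \sim\ q(uvw),\quad p(vuw),\quad p(uwv);\\
q(uvw)&\ \sim\ q(uvw'),\quad q(uwv),\quad p(uvw).
\end{aligned}
\end{equation}

To draw $\Gamma$ on the sphere, draw a small circle around each vertex $u$ of
$T$, and put $q(uvw)$ on this circle, inside the face $uvw$ and close to the edge
$uv$. In the middle of the face $uvw$ draw the hexagon
\[
p(uvw),\ p(vuw),\ p(vwu),\ p(wvu),\ p(wuv),\ p(uwv),
\]
and join each of its vertices to the $q$-vertex with the same flag, as in
Figure~\ref{fig:44}. The faces of this drawing are:
\begin{itemize}
\item a disk $D_u$ for each vertex $u$ of $T$, bounded by the circle around $u$;
\item a hexagon $H_t$ for each face $t$ of $T$;
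\item a quadrilateral for each of the $36$ corners of faces of $T$;
\item an octagon $O_{uv}$ for each edge $uv$ of $T$, with boundary
\begin{equation}
\label{eq:oct}
\begin{gathered}
q(uvw),\ p(uvw),\ p(vuw),\ q(vuw),\\
q(vuw'),\ p(vuw'),\ p(uvw'),\ q(uvw').
\end{gathered}
\end{equation}
\end{itemize}
Every vertex of $\Gamma$ lies on one of the octagons, and also on one of the
faces $D_u$ or $H_t$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.3]
\draw[dashed,gray] (210:3.464)--(330:3.464)--(90:3.464)--cycle;
\foreach \r in {0,120,240}{
 \begin{scope}[rotate=\r]
  \draw[thick] (-1.8,-1.732) arc (0:60:1.2);
  \draw[thick] (-1.831,-1.462)--(240:1);
  \draw[thick] (-2.182,-0.854)--(180:1);
  \draw[thick] (180:1)--(240:1)--(300:1);
 \end{scope}}
\foreach \r in {0,120,240}{
 \begin{scope}[rotate=\r]
  \filldraw (240:1) circle (0.07);
  \filldraw (-2.182,-0.854) circle (0.07);
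  \filldraw[fill=white] (180:1) circle (0.07);
  \filldraw[fill=white] (-1.831,-1.462) circle (0.07);
 \end{scope}}
\node at (210:3.7) {$u$};
\node at (330:3.7) {$v$};
\node at (90:3.7) {$w$};
\node at (-0.3,-1.13) {\scriptsize $p(uvw)$};
\node at (-0.45,0) {\scriptsize $p(uwv)$};
\node at (-1.25,-1.55) {\scriptsize $q(uvw)$};
\node at (-2.95,-0.7) {\scriptsize $q(uwv)$};
\end{tikzpicture}
\end{center}
\caption{The part of $\Gamma$ inside one face of $T$. The dashed edges of $T$
do not belong to $\Gamma$.}
\label{fig:44}
\end{figure}

\medskip

\noindent{\it The labels.}
Call $p(uvw)$ {\it black} if $uvw$ is positive, and call $q(uvw)$ {\it black} if
$uvw$ is negative. The other vertices are {\it white}. By \eqref{eq:adj}, every
edge of $\Gamma$ joins a black vertex to a white one. Associate an edge of $T$
with each vertex of $\Gamma$ by
\[
\varepsilon(p(uvw))=vw,\qquad \varepsilon(q(uvw))=uv ,
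\]
and label the vertices by
\[
f(z)=\begin{cases}
a_{\alpha(\varepsilon(z))}&\text{if $z$ is black,}\\
b_{\beta(\varepsilon(z))}&\text{if $z$ is white.}
\end{cases}
\]
In each line of \eqref{eq:adj}, the values of $\varepsilon$ on the three listed
neighbors are $uv$, $uw$ and $vw$, in that order. These are the sides of a face
of $T$. By (i), the neighbors of a black vertex are labeled $b_0,b_1,b_2$, and
the neighbors of a white vertex are labeled $a_0,a_1,a_2$. So $\Gamma$ is a cover
of $K_{3,3}$.

\medskip

\noindent{\it Adding $x$ and $y$.}
Inside each face $D_u$ and each face $H_t$, put a vertex labeled $x$ and join it
to all the white vertices on the boundary of that face. Inside each octagon, put
a vertex labeled $y$ and join it to all the black vertices on the boundary. The
resulting graph is planar. Every white vertex has gained a neighbor labeled $x$,
and every black vertex has gained a neighbor labeled $y$. It remains to check
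that each new vertex sees all three labels it needs.

The white vertices of $D_u$ are the vertices $q(uvw)$ with $uvw$ positive. There
is one for each edge $uv$ at $u$, and it has label $b_{\beta(uv)}$. By (ii), all
of $b_0,b_1,b_2$ occur.

The white vertices of $H_t$ are the vertices $p(uvw)$ for the three negative
flags of $t$. These flags are cyclic shifts of one another, so $\varepsilon$
sends the three vertices to the three sides of $t$. By (i), all of $b_0,b_1,b_2$
occur.

For the octagon $O_{uv}$, choose the notation so that $uvw$ is positive. The
black vertices in \eqref{eq:oct} are then
\[
p(uvw),\quad q(vuw),\quad p(vuw'),\quad q(uvw'),
\]
and $\varepsilon$ sends them to $vw$, $uv$, $uw'$ and $uv$. By (iii), all of
$a_0,a_1,a_2$ occur.

We have therefore obtained a planar emulator of $K_{4,4}-e$. It has
$144+(8+12)+18=182$ vertices.

\medskip

\noindent{\it Remarks.}
\begin{enumerate}
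\item The emulator fails to be a cover only at the $26$ vertices inside the disks
and the octagons. Each of these has degree $4$ or $6$, while its image has degree
$3$.
\item The argument applies to any triangulation of the sphere that has a proper
vertex $3$-coloring and an edge coloring $\beta$ satisfying (i) and (ii).
\end{enumerate}

\section{A Finite Planar Emulator for $K_7-P_4$.}
\label{sec:7}

The complement of $P_4$ in $K_4$ is again $P_4$. So $K_7-P_4$ consists of a
triangle $r_0r_1r_2$, a path $ABCD$, and all twelve edges between them. We call
$A,B,C,D$ the {\it letters}. As in the emulator for $K_7-C_4$ in \cite{cdhk}, we
start from an emulator of the triangle built on the octahedron, and we place the
letters in its faces.

\medskip

\noindent{\it A triangulation.}
Label the vertices of the octahedron with $r_0,r_1,r_2$, giving antipodal
vertices the same label. Subdivide each edge $uv$ into a path
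$u,[uv],[vu],v$, and give $[uv]$ the label of $v$. Next consider a face whose
vertices are $u,v,w$ in counterclockwise order. Cut it into seven triangles as in
Figure~\ref{fig:7}. These are the {\it central} triangle $\{[uv],[vw],[wu]\}$,
the two triangles
\[
P_{uw}=\{u,[uv],[uw]\},\qquad Q_{uw}=\{[uv],[uw],[wu]\},
\]
and the four triangles obtained from these two by permuting $u,v,w$ cyclically.
An ordered pair $(u,w)$ of adjacent vertices determines $v$, so there is exactly
one $P_{uw}$ and one $Q_{uw}$ for each of the $24$ such pairs.

Call the resulting triangulation $R$. It has $30$ vertices, and the corners of
each of its faces carry all three labels $r_0,r_1,r_2$. The triangles $P_{uw}$
and $Q_{uw}$ share the edge $[uv][uw]$, and the triangles $Q_{uw}$ and $Q_{wu}$
share the edge $[uw][wu]$. The four triangles $P_{uw}$ with a given $u$ surround
$u$ in the same cyclic order as the edges $uw$.

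\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[thick] (-3,-1.732)--(3,-1.732)--(0,3.464)--cycle;
\draw[thick] (-1,-1.732)--(-2,0) (1,-1.732)--(2,0) (-1,1.732)--(1,1.732);
\draw[thick] (-1,-1.732)--(2,0)--(-1,1.732)--cycle;
\node[below left] at (-3,-1.732) {$u$};
\node[below right] at (3,-1.732) {$v$};
\node[above] at (0,3.464) {$w$};
\node[below] at (-1,-1.732) {$[uv]$};
\node[below] at (1,-1.732) {$[vu]$};
\node[right] at (2,0) {$[vw]$};
\node[right] at (1,1.732) {$[wv]$};
\node[left] at (-1,1.732) {$[wu]$};
\node[left] at (-2,0) {$[uw]$};
\node at (-2,-1.15) {\small $P_{uw}$};
\node at (-1.42,0) {\small $Q_{uw}$};
\node at (2,-1.15) {\small $P_{vu}$};
\node at (0.72,-1.25) {\small $Q_{vu}$};
\node at (0,2.3) {\small $P_{wv}$};
\node at (0.72,1.25) {\small $Q_{wv}$};
\end{tikzpicture}
\end{center}
\caption{The seven triangles of $R$ inside one face of the octahedron.}
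\label{fig:7}
\end{figure}

\medskip

\noindent{\it The letters.}
Choose two opposite faces of the octahedron and orient the boundary of each as a
directed triangle. Every vertex $u$ lies on exactly one of these triangles; let
$u^+$ be its successor and $u^-$ its predecessor there. Since $uu^+$ and $uu^-$
are consecutive edges at $u$, we may list the neighbors of $u$ in one of the two
cyclic directions as $u^+,s,t,u^-$. Put
\[
\lambda(u,u^+)=A,\qquad \lambda(u,s)=C,\qquad
\lambda(u,t)=B,\qquad \lambda(u,u^-)=D .
\]
Let $*$ be the involution that exchanges $A$ with $B$ and $C$ with $D$. Inside
$P_{uw}$ put a vertex $p_{uw}$ labeled $\lambda(u,w)$, and inside $Q_{uw}$ put a
vertex $q_{uw}$ labeled $\lambda(u,w)^*$. Join each new vertex to the three
corners of its triangle.

If two new vertices lie in triangles that share an edge of $R$, we can delete
that edge and join the two vertices across it. Doing this for any collection of
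edges preserves planarity. We do it for the following pairs:
\begin{enumerate}
\item[(a)] $p_{uw}$ and $q_{uw}$, for each of the $24$ pairs $(u,w)$;
\item[(b)] $p_{us}$ and $p_{ut}$, for each vertex $u$, with $s,t$ as above;
\item[(c)] $q_{uu^+}$ and $q_{u^+u}$, for each vertex $u$.
\end{enumerate}
We claim that the resulting planar graph is an emulator of $K_7-P_4$.

\medskip

\noindent{\it Vertices labeled by letters.}
Each of these has neighbors labeled $r_0,r_1,r_2$, namely the corners of its
triangle. An edge of type (a) joins $A$ to $B$ or $C$ to $D$, and every vertex
labeled by a letter is on such an edge. An edge of type (b) joins $C$ to $B$. An
edge of type (c) joins $B$ to $C$, because $\lambda(u,u^+)^*=B$ and
$\lambda(u^+,u)^*=C$. Every $p$-vertex labeled $B$ or $C$ is on an edge of type
(b). The $q$-vertices labeled $B$ or $C$ are exactly the vertices $q_{uu^+}$ and
$q_{uu^-}$, and each of these is on an edge of type (c). Hence every vertex
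labeled by a letter has all the required neighbors, and no edge joins two letters
that are nonadjacent in the path $ABCD$.

\medskip

\noindent{\it Vertices of $R$.}
Adjacent vertices of $R$ have different labels. So we only need to show that each
vertex of $R$ sees all four letters and the two labels $r_i$ other than its own.

A vertex $u$ of the octahedron is adjacent to the four vertices $p_{uw}$, which
carry all four letters. Its four neighbors in $R$ carry each of the two other
labels $r_i$ twice. Only one edge of $R$ at $u$ was deleted, in step (b), so $u$
still sees both labels.

Now consider a vertex $[uv]$, and choose $w$ so that $u,v,w$ bound a face in
counterclockwise order. Then $[uv]$ is a corner of $P_{uv}$, $Q_{uv}$, $P_{uw}$
and $Q_{uw}$, so it sees the letters
\[
\lambda(u,v),\quad \lambda(u,v)^*,\quad \lambda(u,w),\quad \lambda(u,w)^* .
\]
The edges $uv$ and $uw$ are consecutive at $u$, and the values of $\lambda$
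around $u$ read $A,C,B,D$. Thus one of $\lambda(u,v)$ and $\lambda(u,w)$ lies in
$\{A,B\}$ and the other lies in $\{C,D\}$, so all four letters occur. Finally,
$[uv]$ is a corner of the central triangle $\{[uv],[vw],[wu]\}$. No side of a
central triangle was deleted, so $[uv]$ sees the two other labels $r_i$.

This proves the claim. The emulator has $30+48=78$ vertices, and the proof of
Theorem~\ref{thm} is complete.

\medskip

\noindent{\it Remark.}
Contracting $AB$ and $CD$ shows that $K_7-P_4$ has a $K_5$ minor built from the
path and the triangle together; the edge $BC$ is what distinguishes it from
$K_7-C_4$. Omitting steps (b) and (c) leaves a planar emulator of $K_7-C_4$ on
the same $78$ vertices.

\end{document}
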